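\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caO}{\mathcal{O}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Panyushev's $\caM$-polynomial conjecture]
{The fixed point formula and Panyushev's $\caM$-polynomial conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panyushev conjectured a product formula for the generating function of the lower ideals in the root poset $\Delta(1)$ of a $\bbZ$-graded simple Lie algebra. Dong and Weng proved it case by case, with the help of a computer. We give a short proof that treats all types and all gradings at once. The Atiyah--Bott fixed point formula yields one identity for each subset of the simple roots, and the product formula is the alternating sum of these identities.
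\end{abstract}

\maketitle

\section{Introduction}

The roots of degree one in a $\bbZ$-graded simple Lie algebra form a poset, and the posets obtained in this way include all the minuscule ones. Panyushev \cite{P1} predicted that their lower ideals are always counted by a product over the heights of the roots. Dong and Weng \cite{DW} confirmed this by going through the classification. The purpose of this paper is to derive the formula directly from two ingredients:
\begin{itemize}
\item[$\bullet$] Panyushev's parametrization of the lower ideals \cite{P2}, which we reprove;
\item[$\bullet$] the Atiyah--Bott fixed point formula for a torus action \cite{AB}.
\end{itemize}

We first fix the notation. Let $\frg=\bigoplus_{i\in\bbZ}\frg(i)$ be a $\bbZ$-grading of a finite-dimensional complex simple Lie algebra. There are a Cartan subalgebra $\frh$ and an element $h_0\in\frh$ such that $\frg(i)$ is the $i$-eigenspace of $\ad h_0$. Write $\Delta$ for the root system and $W$ for the Weyl group. The \emph{degree} of a root $\beta$ is the integer $\beta(h_0)$, and $\Delta(i)$ consists of the roots of degree $i$. We fix a positive system of the form
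$$
\Delta^+=\Delta(0)^+\sqcup\Delta(1)\sqcup\Delta(2)\sqcup\cdots,
$$
with simple roots $\Pi$ and height function $\hgt$. Thus $h_0$ is the unique dominant point of the orbit $Wh_0$. For $\gamma,\gamma'\in\Delta(1)$, write $\gamma\leq\gamma'$ if $\gamma'-\gamma$ is a (possibly empty) sum of simple roots. A \emph{lower ideal} is a downward closed subset of $\Delta(1)$, and
$$
\caM_{\Delta(1)}(t):=\sum_{I}t^{|I|},
$$
the sum being over all lower ideals $I$. The following is Conjecture 5.1 of \cite{P1} and Theorem 1.1 of \cite{DW}.

\begin{thm}\label{thm-main}
\emph{(\textbf{Panyushev's $\caM$-polynomial conjecture})}
Every $\bbZ$-grading of $\frg$ satisfies
\begin{equation}\label{main}
\caM_{\Delta(1)}(t)=\prod_{\gamma\in\Delta(1)}\frac{1-t^{\hgt(\gamma)+1}}{1-t^{\hgt(\gamma)}}.
\end{equation}
\end{thm}

We know of two earlier routes to \eqref{main}. In \cite{DW}, the connected posets $\Delta(1)$ are determined type by type. All but seven are products of a chain with a minuscule poset, and Proctor's theorem \cite{Pr} applies to them. Three of the seven were treated in \cite{P1}, and the other four are checked by computer.

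The second route is uniform. Sommers and Tymoczko \cite{ST} conjectured a product formula for every lower ideal of $\Delta^+$, and Abe, Horiguchi, Masuda, Murai and Sato proved it in Corollaries 1.2 and 1.3 of \cite{AHMMS}; see Horiguchi \cite{H} for a parabolic version. For the ideal $\Delta(0)^+\sqcup\Delta(1)$, it gives \eqref{main} when combined with \cite{P2}. That proof determines the cohomology rings of the regular nilpotent Hessenberg varieties, which are singular in general. It relies on their affine pavings \cite{Pre}, on the freeness of ideal arrangements \cite{ABCHT}, and on the theorems of Terao and Zaslavsky for counting chambers.

Our proof needs neither the classification, Proctor's theorem and the computer, nor the results behind \cite{AHMMS}. It rests on a single identity. For $\mu\in Wh_0$, put
$$
n(\mu):=\big|\{\beta\in-\Delta^+\mid\beta(\mu)=1\}\big|.
$$
Given $J\subseteq\Pi$, attach to each element $\beta$ of the root lattice a Laurent monomial $x^\beta$ in two variables $t,z$ by the rules
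\begin{equation}\label{monomial}
x^{\beta+\gamma}=x^\beta x^\gamma,\qquad
x^\alpha=t\ \ (\alpha\in J),\qquad
x^\alpha=z\ \ (\alpha\in\Pi\setminus J).
\end{equation}
We write $J(\mu)\leq k$ to mean that $\alpha(\mu)\leq k$ for all $\alpha\in J$.

\begin{thm}\label{thm-identity}
For every $J\subseteq\Pi$, we have
\begin{equation}\label{identity}
\sum_{\substack{\mu\in Wh_0\\ J(\mu)\leq-1}}\ \prod_{\substack{\beta\in\Delta\\ \beta(\mu)=1}}\frac{1-tx^\beta}{1-x^\beta}
=\sum_{\substack{\mu\in Wh_0\\ J(\mu)\leq-2}}t^{n(\mu)}.
\end{equation}
\end{thm}

Theorem \ref{thm-main} follows by putting $z=t$ and summing over $J$ with the signs $(-1)^{|J|}$.

The method goes back to Macdonald's fixed point proof \cite{M} of the Kostant--Macdonald identity, and the case $J=\emptyset$ of \eqref{identity} is essentially his. In Section 9 of \cite{ST}, Sommers and Tymoczko note that his identity can be read as a fixed point formula on a regular semisimple Hessenberg variety. They use it to settle their conjecture for the ideal that omits only the highest root. What we add is the case of nonempty $J$. Two other devices are borrowed as well. Proving that a fixed point sum is constant by taking limits is the rigidity argument of Atiyah and Hirzebruch \cite{AH} (see also \cite{NO}), and alternating sums over $J$ are familiar from Solomon's work \cite{So}.

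Section 2 expresses $\caM_{\Delta(1)}(t)$ in terms of the orbit $Wh_0$, and Section 3 recalls the fixed point formula. Theorems \ref{thm-identity} and \ref{thm-main} are proved in Sections 4 and 5, respectively.

\section{Preliminary results}

Call a positive system $R$ of $\Delta$ \emph{minimal} if it contains $\Delta(0)^+$ and each of its simple roots has degree at least $-1$. The next lemma is due to Panyushev \cite[Section 3]{P2}, who states it in terms of Weyl group elements. We include a proof for completeness.

\begin{lemma}\label{lemma-ideals}
The map $R\mapsto\Delta(1)\setminus R$ is a bijection from the minimal positive systems to the lower ideals of $\Delta(1)$.
\end{lemma}

\begin{proof}
Let $R$ be minimal, and put $I=\Delta(1)\setminus R$. If $\gamma\leq\gamma'$ in $\Delta(1)$, then $\gamma'-\gamma$ is a sum of elements of $\Pi$ of degree $0$, all of which lie in $R$. So $\gamma\in R$ implies $\gamma'\in R$, and $I$ is a lower ideal.

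\emph{Injectivity.} Take $\beta\in R$ of degree at most $-2$. Since $R$ is minimal, we can write $\beta=\beta_1+\cdots+\beta_m$ with each $\beta_i\in R$ of degree at least $-1$. Choose $m$ as small as possible; note that $m\geq2$. Positive roots whose sum is a root can be ordered so that every partial sum is a root \cite[VI.1.6, Proposition 19]{B}. Hence some iterated bracket of the root vectors $e_{\beta_1},\dots,e_{\beta_m}$ is nonzero, and none of them commutes with all the others. Thus for each $i$ there is $j\neq i$ with $\beta_i+\beta_j\in R$. By the choice of $m$, this root has degree at most $-2$, so $\beta_i$ has degree $-1$.

It follows that the elements of $R$ of negative degree are exactly the roots that are sums of elements of $R\cap\Delta(-1)=-I$. They determine $R$, because $R\cap\Delta(0)=\Delta(0)^+$ and $R$ contains exactly one root of each pair $\pm\beta$.

\emph{Surjectivity.} Given a lower ideal $I$, put
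$$
S=(-I)\sqcup\Delta(0)^+\sqcup(\Delta(1)\setminus I).
$$
We claim that no nonempty sum of elements of $S$, with repetitions allowed, is zero. Otherwise take a shortest one. Its terms cannot all lie in $\Delta(0)^+$, and their degrees add up to $0$. So the terms of degree $1$ have a sum $\lambda\neq0$, and the other terms have the sum $-\lambda$. As $(\lambda,-\lambda)<0$, there are a term $\gamma\in\Delta(1)\setminus I$ and a term $\beta\in(-I)\sqcup\Delta(0)^+$ with $(\gamma,\beta)<0$. Since $\beta\neq-\gamma$, the sum $\gamma+\beta$ is a root. If $\beta\in\Delta(0)^+$, then $\gamma+\beta\geq\gamma$, so it lies in $\Delta(1)\setminus I$. If $\beta\in-I$, then $\gamma+\beta\in\Delta(0)^+$, for otherwise $\gamma\leq-\beta\in I$. In both cases $\gamma+\beta\in S$, and the sum can be shortened. This proves the claim.

Since $S$ lies in the root lattice, the claim shows that $0$ is not in the convex hull of $S$. Hence $S$ is contained in a positive system. Among these choose one, $R$, with the fewest roots of negative degree. If $R$ had a simple root $\beta$ of degree at most $-2$, then the positive system $(R\setminus\{\beta\})\cup\{-\beta\}$ would contain $S$ and have fewer. So $R$ is minimal, and $S\subseteq R$ gives $\Delta(1)\setminus R=I$.
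\end{proof}

\begin{cor}\label{cor-ideals}
We have $\caM_{\Delta(1)}(t)=\sum_\mu t^{n(\mu)}$, where $\mu$ runs over the points of $Wh_0$ such that $\alpha(\mu)\geq-1$ for all $\alpha\in\Pi$.
\end{cor}

\begin{proof}
The stabilizer of $h_0$ in $W$ is the Weyl group of $\Delta(0)$. So each $\mu\in Wh_0$ equals $wh_0$ for a unique $w\in W$ with $w\Delta(0)^+\subseteq\Delta^+$, and $\mu\mapsto R=w^{-1}\Delta^+$ is a bijection onto the positive systems containing $\Delta(0)^+$. For any root $\beta$, the degree of $w^{-1}\beta$ is $\beta(\mu)$. Hence the condition on $\mu$ says that $R$ is minimal, and $n(\mu)=|\Delta(1)\setminus R|$. Now apply Lemma \ref{lemma-ideals}.
\end{proof}

\section{The fixed point formula}

In this section a complex torus $A$ acts, with finite fixed point set $Y^A$, on a smooth projective variety $Y$, which need not be connected. The character $\ch V$ of a finite-dimensional $A$-module $V$ is a regular function of $a\in A$. For an equivariant coherent sheaf $\caF$ on $Y$ and $y\in Y^A$, put
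$$
\ch_y\caF=\sum_i(-1)^i\ch\Tor_i^{\caO_{Y,y}}(\caF_y,\bbC).
$$
This depends only on the stalk $\caF_y$, and it is additive in exact sequences. For a vector bundle it is the character of the fiber at $y$.

\begin{thm}\label{thm-AB}
\emph{(\textbf{Atiyah--Bott})}
As rational functions of $a\in A$,
$$
\sum_{y\in Y^A}\frac{\ch_y\caF}{\det(1-a^{-1}\mid T_yY)}=\sum_i(-1)^i\ch H^i(Y,\caF).
$$
In particular, the left side is a regular function on $A$.
\end{thm}

For vector bundles, see \cite{AB}, \cite{N} or \cite[Section 5.11]{CG}. The general case follows since $\caF$ has a finite resolution by equivariant vector bundles \cite[Section 5.1]{CG}. We need only the following standard consequence.

\begin{cor}\label{cor-AB}
Let $E$ be an equivariant vector bundle on an $A$-stable open subset $U\subseteq Y$. Suppose that $E$ has an invariant section $\sigma$ whose zero set $Z$ is closed in $Y$. Then
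$$
\sum_{y\in U\cap Y^A}\frac{\det(1-a\mid E_y)}{\det(1-a^{-1}\mid T_yY)}
$$
is a regular function on $A$.
\end{cor}

\begin{proof}
The Koszul complex $0\to\caO_U\to E\to\bigwedge^2E\to\cdots$, whose differential is the wedge product with $\sigma$, is equivariant and is exact outside $Z$. Since $U$ and $Y\setminus Z$ form an open cover of $Y$, its cohomology sheaves extend by zero to equivariant coherent sheaves $\caH^i$ on $Y$. By additivity, $\sum_i(-1)^i\ch_y\caH^i$ equals $\det(1-a\mid E_y)$ for $y\in U$, and it vanishes for $y\notin U$. Apply Theorem \ref{thm-AB} to each $\caH^i$ and take the alternating sum.
\end{proof}

\section{An extension of Macdonald's identity}

Here we prove Theorem \ref{thm-identity}. Fix $J\subseteq\Pi$. Let $G$ be the adjoint group of $\frg$, and let $P$ be the parabolic subgroup with Lie algebra $\bigoplus_{j\geq0}\frg(j)$. For a point $y=gP$ of $G/P$, put
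$$
F^i_y=\Ad(g)\bigoplus_{j\geq i}\frg(j).
$$
These spaces are the fibers of $G$-equivariant subbundles $F^i$ of the trivial bundle with fiber $\frg$. We have $[F^i_y,F^j_y]\subseteq F^{i+j}_y$ and $T_y(G/P)=\frg/F^0_y$.

Map $A=(\bbC^\times)^2$ to the maximal torus $\exp\frh$ of $G$ in such a way that $(t,z)$ acts on the root space $\frg_\beta$ by the monomial $x^\beta$ of \eqref{monomial}. None of these characters is trivial. So by the Bruhat decomposition, the $A$-fixed points of $G/P$ are the points $wP$ with $w\in W$. We \emph{identify} $wP$ with $\mu=wh_0$. Then $F^i_\mu$ is the sum of the eigenspaces of $\ad\mu$ with eigenvalue at least $i$. Borel's fixed point theorem gives:
\begin{equation}\label{Borel}
\text{every nonempty closed $A$-stable subset of $G/P$ meets $Wh_0$.}
\end{equation}

Define $s\in\frh$ by $\alpha(s)=1$ for $\alpha\in J$ and $\alpha(s)=2$ for $\alpha\in\Pi\setminus J$. Then for any root $\beta$,
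\begin{equation}\label{s}
\beta(s)\neq0,\qquad\text{and}\qquad\beta(s)=-1\iff-\beta\in J.
\end{equation}
Consider the regular semisimple Hessenberg variety
$$
Y=\{y\in G/P\mid s\in F^{-1}_y\}.
$$
It is closed and $A$-stable, and it contains $Wh_0$. The following lemma and its proof are those of De Mari, Procesi and Shayman \cite{DPS}, who work in the full flag variety.

\begin{lemma}\label{lemma-smooth}
The variety $Y$ is smooth. For $\mu\in Wh_0$, the weights of $A$ on $T_\mu Y$ are the $x^{-\beta}$, where $\beta$ runs over the roots with $\beta(\mu)=1$.
\end{lemma}

\begin{proof}
The element $s$ defines an $A$-invariant section of $\frg/F^{-1}$ with zero set $Y$. Its derivative at $\mu$ is the map $\frg/F^0_\mu\to\frg/F^{-1}_\mu$ induced by $\ad s$. By \eqref{s} this map is onto, with kernel $F^{-1}_\mu/F^0_\mu$. The points of $Y$ at which the derivative is not onto form a closed $A$-stable set, which is empty by \eqref{Borel}. So $Y$ is smooth, and $T_\mu Y=F^{-1}_\mu/F^0_\mu$.
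\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lemma-Laurent}
The left side of \eqref{identity} is a Laurent polynomial in $t$ and $z$.
\end{lemma}

\begin{proof}
For $y\in Y$ we have $[s,F^2_y]\subseteq[F^{-1}_y,F^2_y]\subseteq F^1_y$. Hence the operator $1+\ad s$ induces a map of $A$-equivariant vector bundles on $Y$,
$$
\delta\colon\frg/F^2\longrightarrow\frg/F^1.
$$
Let $U\subseteq Y$ be the $A$-stable open set on which $\delta$ is onto, and let $E$ be the vector bundle $\ker\delta$ on $U$. By \eqref{s}, the image of $1+\ad s$ in $\frg$ is the sum of $\frh$ and all root spaces other than the $\frg_{-\alpha}$ with $\alpha\in J$. So a fixed point $\mu$ lies in $U$ exactly when these $\frg_{-\alpha}$ lie in $F^1_\mu$. That is,
\begin{equation}\label{U}
\mu\in U\iff J(\mu)\leq-1.
\end{equation}
In this case $\ch E_\mu=\ch(\frg/F^2_\mu)-\ch(\frg/F^1_\mu)=\sum_{\beta(\mu)=1}x^\beta$.

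Now put $e=\sum_{\alpha\in J}e_{-\alpha}$, with $0\neq e_{-\alpha}\in\frg_{-\alpha}$. Since $e+[s,e]=0$, the class of $e$ modulo $F^2$ is a section $\sigma$ of $E$. The element $(t,z)\in A$ multiplies $e$ by $t^{-1}$. We therefore twist the action of $A$ on $E$ by the character $t$. Then $\sigma$ is invariant, and the weights of $E_\mu$ become the $tx^\beta$ with $\beta(\mu)=1$.

The set $Z=\{y\in Y\mid e\in F^2_y\}$ is closed and $A$-stable. A fixed point $\mu\in Z$ satisfies $J(\mu)\leq-2$, so it lies in $U$ by \eqref{U}. Thus $Z\setminus U$ is empty by \eqref{Borel}. So the zero set of $\sigma$ is all of $Z$, which is closed in $Y$, and Corollary \ref{cor-AB} applies. By \eqref{U} and Lemma \ref{lemma-smooth}, the sum in that corollary is the left side of \eqref{identity}.
\end{proof}

\medskip
\noindent\emph{Proof of Theorem \ref{thm-identity}.}
If $\alpha(\mu)=-1$ for some $\alpha\in J$, then the term of $\mu$ on the left of \eqref{identity} vanishes, since $1-tx^{-\alpha}=0$. So we may restrict the sum to those $\mu$ with $J(\mu)\leq-2$.

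For such a $\mu$, every root $\beta$ in the span of $J$ has $|\beta(\mu)|\geq2$. Hence every root $\beta$ with $\beta(\mu)=1$ involves a simple root outside $J$. The exponent of $z$ in $x^\beta$ is then positive if $\beta\in\Delta^+$, and negative otherwise. Now fix $t\in\bbC^\times$. The function $(1-tu)/(1-u)$ tends to $1$ as $u\to0$, and to $t$ as $u\to\infty$. So the term of $\mu$ tends to $t^{n(\mu)}$ as $z\to0$, and it has a finite limit as $z\to\infty$.

By Lemma \ref{lemma-Laurent}, the left side of \eqref{identity} is thus a Laurent polynomial in $z$ with finite limits at $0$ and $\infty$. It is therefore constant in $z$, and letting $z\to0$ gives the right side. \hfill\qed

\section{A proof of Panyushev's $\caM$-polynomial conjecture}

It remains to combine the identities \eqref{identity}.

\medskip
\noindent\emph{Proof of Theorem \ref{thm-main}.}
Put $z=t$ in \eqref{identity}. Then $x^\beta=t^{\hgt(\beta)}$, so no denominator vanishes, and the term of $\mu$ on the left becomes
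$$
Q_\mu=\prod_{\beta(\mu)=1}\frac{1-t^{\hgt(\beta)+1}}{1-t^{\hgt(\beta)}},
$$
which does not depend on $J$. Multiply by $(-1)^{|J|}$ and sum over all $J\subseteq\Pi$. For $D\subseteq\Pi$, the sum $\sum_{J\subseteq D}(-1)^{|J|}$ is $1$ if $D$ is empty, and $0$ otherwise. We use this with $D=\{\alpha\in\Pi\mid\alpha(\mu)\leq-1\}$ on the left, and with $D=\{\alpha\in\Pi\mid\alpha(\mu)\leq-2\}$ on the right. Since each $\alpha(\mu)$ is an integer, we get
$$
\sum_{\substack{\mu\in Wh_0\\ \alpha(\mu)\geq0\ \forall\alpha\in\Pi}}Q_\mu
=\sum_{\substack{\mu\in Wh_0\\ \alpha(\mu)\geq-1\ \forall\alpha\in\Pi}}t^{n(\mu)}.
$$
The only dominant point of $Wh_0$ is $h_0$. So the left side is $Q_{h_0}$, which is the product in \eqref{main}. The right side is $\caM_{\Delta(1)}(t)$ by Corollary \ref{cor-ideals}. \hfill\qed

\begin{rmk}
The individual terms in \eqref{identity} do have poles. Take $\frg$ of type $G_2$, with $\alpha_1$ short and $\alpha_2$ long, and write $\mu$ as $(\alpha_1(\mu),\alpha_2(\mu))$. For $h_0=(1,0)$, the orbit $Wh_0$ consists of $\pm(1,0)$, $\pm(-1,3)$ and $\pm(2,-3)$. When $J=\{\alpha_2\}$, the points $(2,-3)$ and $(1,-3)$ contribute, and \eqref{identity} reads
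$$
\frac{t(1-z)(1+tz)}{1-tz^2}+\frac{t(1+z)(1-tz)}{1-tz^2}=2t.
$$
The points in Corollary \ref{cor-ideals} are $(1,0)$, $(-1,3)$ and $(-1,0)$. They give $1+t+t^2$, as expected for the chain $\Delta(1)=\{\alpha_1,\alpha_1+\alpha_2\}$.
\end{rmk}

\end{document}
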